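# A short proof that small outerplanar graphs contain all trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergold, Iršič, Lauff, Orthaber, Scheucher and Wesolek proved that some outerplanar graph with $O(n^{\log_2(3+\sqrt{10})})$ vertices contains every $n$-vertex tree as a subgraph. We give a short self-contained proof that uses one recursively defined graph and embeds one vertex at a time. It also lowers the exponent from about $2.623$ to $2.34$.

## 1. Introduction

### Previous results

A tree that contains all $n$-vertex trees as subgraphs can have $n^{O(\log n)}$ vertices, by Gol'dberg and Livshits [7]. It must have $n^{\Omega(\log n)}$ vertices, by Chung, Graham and Coppersmith [5].

Bergold et al. [3, Theorem 1] showed that an outerplanar host needs only $O(n^{\log_2(3+\sqrt{10})})$ vertices. To my knowledge, this is the best previous bound and theirs is its only proof. Bastide et al. [1] later found a $K_4$-minor-free host of polynomial order that contains all $n$-vertex trees as induced subgraphs. Their theorem gives neither outerplanarity nor the exponent above.

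### The result

**Theorem.** *Let $c>1$ satisfy*

$$
2^{-c}+\left(\tfrac23\right)^c+\sum_{i\ge 2} i^{-c}\le 1. \tag{1}
$$

*For every $n\ge1$ there is an outerplanar graph with at most $(2n)^c+1$ vertices that contains every $n$-vertex tree as a subgraph. One may take $c=2.34$.*

### What is new

The proof in [3] builds two mutually recursive families of stacked triangulations. It embeds a tree using a centroid lemma, a median lemma, a lemma for packing subtrees of dyadically rounded sizes, and a three-case induction. This gives a planar host with exponent $\log_2 7$. A second stage, presented as a sketch, prunes the host to an outerplanar graph, removes unused copies, and solves a new coupled recurrence.

The proof below needs none of the three lemmas and no second stage. It has a single family of hosts, outerplanar by construction, whose size is bounded in one line.

As in [3], we cut the tree into pieces that are attached to the rest at one or two vertices, called terminals. The difficulty is that a piece with two terminals must be cut on the path between them, or a piece with three terminals appears. Such a cut may leave almost all the vertices in one side branch. The simplification is to count this as progress, since the side branch has only one terminal. We charge $3$ per vertex in a piece with two terminals and $2$ per vertex in a piece with one. A single cut then always suffices to reduce the charge to at most $2/3$ of its value, and the same host serves both kinds of piece.

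### Borrowed ideas

Pieces with at most two attachments appear in [3] and in work on search trees on trees [2, 4]. We also use three devices from Gawrychowski and Łopuszański [6], whose construction is related to [8, 9]:

- cutting a rooted tree off-centre;
- halving a weighted path;
- the standard fact that the $i$-th largest of several parts of total size $n$ has size at most $n/i$.

They use these to build a tree of order $O(n^{2.318})$ that contains a *subdivision* of every $n$-vertex rooted tree. No result from any of these papers is used below.

## 2. The host graph

For real $x\ge1$ we define a graph $G(x)$ with two adjacent special vertices, its *source* $s$ and its *sink* $t$.

If $x<2$, then $G(x)$ is the single edge $st$. If $x\ge2$, put $k=\lfloor x\rfloor$ and take disjoint copies

$$
G_0=G(x/2),\qquad G_1=G(2x/3),\qquad G_i=G(x/i)\quad(2\le i\le k).
$$

Identify the sink of $G_0$ and the sources of $G_1,\dots,G_k$ into one vertex $m$. Let $s$ be the source of $G_0$, let $t$ be the sink of $G_2$, and add the edge $st$.

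Thus $G(x)$ is a triangle $smt$ with $G_0$ glued on the side $sm$, with $G_2$ glued on the side $mt$, and with the other copies hanging from $m$. The parameters of all the copies lie in $[1,2x/3]$, so the recursion terminates.

**Lemma 1.** *$G(x)$ is outerplanar. If $c$ satisfies (1), then $G(x)$ has at most $x^c+1$ vertices.*

*Proof.* We use induction along the recursion. For outerplanarity we show that the vertices can be placed on a line, with $s$ first and $t$ last, so that the edges drawn as semicircles above the line do not cross. Both this and the size bound are clear for $x<2$.

For $x\ge2$, lay out $G_0$, which ends at $m$. Then lay out the graphs $G_i-m$, for $i\ge1$, as consecutive blocks, each in its inductive order, with $G_2-m$ last. Edges of the same copy do not cross, by induction. Edges of different copies do not cross either, because an edge that leaves its block ends at $m$ and so passes over any intervening block entirely. The edge $st$ passes over everything.

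The copies share only the vertex $m$, so

$$
|V(G(x))|-1=\sum_{i=0}^k\bigl(|V(G_i)|-1\bigr)\le \Bigl(\frac x2\Bigr)^c+\Bigl(\frac{2x}3\Bigr)^c+\sum_{i=2}^k\Bigl(\frac xi\Bigr)^c\le x^c. \qquad\blacksquare
$$

## 3. The embedding

An *embedding* is an injective map on vertices that sends edges to edges. A *piece* is a tree $T$ with a distinguished leaf $a$, its first *terminal*, and possibly another distinguished leaf $b$, its second terminal. Its *size* $|T|$ is the number of non-terminal vertices. Its *weight* is

$$
w(T)=\begin{cases}2|T| & \text{if $T$ has one terminal,}\\ 3|T| & \text{if $T$ has two terminals.}\end{cases}
$$

**Lemma 2.** *Let $x\ge1$. Every piece $T$ with $w(T)\le x$ has an embedding in $G(x)$ that maps $a$ to $s$ and, if $b$ exists, maps $b$ to $t$.*

*Proof.* We use induction on $n=|T|$. If $n=0$, then $T$ is the edge $ab$, which we map to $st$. Now let $n\ge1$, so that $x\ge k\ge 2n\ge2$.

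Root $T$ at $a$. For $u\ne a$, let $d(u)$ be the number of non-terminal vertices in the subtree rooted at $u$. The child of $a$ has $d=n$, and $d(b)=0$ if $b$ exists.

Cutting $T$ at a non-terminal vertex $v$ partitions its edges into the following pieces, all of size less than $n$.

- The *upper piece* $U$ is obtained by deleting the proper descendants of $v$. Its terminals are $a$ and $v$, in this order, and its size is $n-d(v)$.
- Each child $u$ of $v$ gives a *lower piece*, consisting of the edge $vu$ and the subtree rooted at $u$. Its first terminal is $v$, and it has a second terminal, namely $b$, exactly when it contains $b$. Its size is $d(u)$.

List the lower pieces with one terminal as $T_1,T_2,\dots$ in non-increasing order of size. Their sizes are positive and sum to less than $n$. Hence there are fewer than $n$ of them, and

$$
w(T_i)=2|T_i|\le 2n/i. \tag{2}
$$

It suffices to choose $v$ and assign the pieces to distinct copies $G_j$ so that:

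- each piece has weight at most the parameter of its copy;
- $U$ goes to $G_0$;
- the piece containing $b$, if there is one, goes to $G_2$.

Indeed, the embeddings given by induction then all map $v$ to $m$, and they map $a$ to $s$ and $b$ to $t$. Since the copies share only $m$, together they form the required embedding of $T$.

*One terminal.* Here $2n\le x$. Let $v$ be a deepest vertex with $d(v)>2n/3$. Then $|U|<n/3$, so $w(U)<n\le x/2$. Every lower piece has size at most $2n/3$, and hence weight at most $2x/3$. Also $w(T_i)\le x/i$ by (2). Assign $U$ to $G_0$ and each $T_i$ to $G_i$.

*Two terminals.* Here $3n\le x$. Let $v$ be the deepest vertex on the path from $a$ to $b$ with $d(v)>n/2$. Both $U$ and the lower piece containing $b$ have size at most $n/2$, and hence weight at most $x/2$. Assign them to $G_0$ and $G_2$, respectively. By (2) we have $w(T_i)\le 2x/(3i)$. This bound equals $2x/3$ for $i=1$ and is at most $x/(i+1)$ for $i\ge2$. Assign $T_1$ to $G_1$, and $T_i$ to $G_{i+1}$ for $i\ge2$. $\blacksquare$

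## 4. Proof of the theorem

Take the graph $G(2n)$. By Lemma 1 it is outerplanar and has at most $(2n)^c+1$ vertices. The case $n=1$ is trivial. For $n\ge2$, an $n$-vertex tree with any leaf as its only terminal is a piece of weight $2(n-1)$, so it embeds in $G(2n)$ by Lemma 2.

It remains to check (1). For $c=5/2$ its left side is at most

$$
2\cdot2^{-5/2}+\left(\tfrac23\right)^{5/2}+\int_2^\infty z^{-5/2}\,dz<0.36+0.37+0.24<1.
$$

Since $2^{5/2}<6<3+\sqrt{10}$, this already proves Theorem 1 of [3] in full.

For $c=2.34$, convexity gives $i^{-c}\le\int_{i-1/2}^{i+1/2}z^{-c}\,dz$. So the left side of (1) is at most

$$
2\cdot 2^{-c}+\left(\tfrac23\right)^c+3^{-c}+\int_{7/2}^\infty z^{-c}\,dz<0.3951+0.3873+0.0766+0.1394<1. \qquad\blacksquare
$$

**Remark.** Bergold et al. ask whether a planar host with $O(n^2)$ vertices exists. We do not settle this in general, but the proof does so for trees of maximum degree at most $3$. In such a tree $v$ has at most two children, so Lemma 2 uses only $G_0$, $G_1$ and $G_2$. If the other copies are omitted throughout the recursion, condition (1) becomes $2\cdot2^{-c}+(2/3)^c\le1$. For $c=1.9$ the left side is less than $0.536+0.463<1$. Hence an outerplanar graph with at most $(2n)^{1.9}+1$ vertices contains all $n$-vertex trees of maximum degree at most $3$.

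## References

1. P. Bastide, L. Esperet, C. Groenland, C. Hilaire, C. Rambaud and A. Wesolek, *Faithful universal graphs for minor-closed classes*, arXiv:2504.19582 (2025).
2. B. A. Berendsohn and L. Kozma, *Splay trees on trees*, arXiv:2010.00931 (2020).
3. H. Bergold, V. Iršič, R. Lauff, J. Orthaber, M. Scheucher and A. Wesolek, *Subgraph-universal planar graphs for trees*, arXiv:2409.01678 (2024).
4. P. Bose, J. Cardinal, J. Iacono, G. Koumoutsos and S. Langerman, *Competitive online search trees on trees*, arXiv:1908.00848 (2019).
5. F. R. K. Chung, R. L. Graham and D. Coppersmith, *On trees containing all small trees*, in The Theory and Applications of Graphs, Wiley, 1981.
6. P. Gawrychowski and J. Łopuszański, *Better labeling schemes for nearest common ancestors through minor-universal trees*, arXiv:1707.06011 (2017).
7. M. K. Gol'dberg and É. M. Livshits, *On minimal universal trees*, Mathematical Notes 4 (1968).
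8. P. Hrubeš, A. Wigderson and A. Yehudayoff, *Relationless completeness and separations*, IEEE Conference on Computational Complexity, 2010.
9. F. Y. Young, C. C. N. Chu and D. F. Wong, *Generation of universal series-parallel Boolean functions*, Journal of the ACM 46 (1999), 416–435.
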